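\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}[2]{\mathcal{C}(#1,#2)}


\begin{document}

\title[Short proofs for and against the Frankl--F\"uredi conjecture]{Hypergraph Lagrangians: short proofs for and against the Frankl--F\"uredi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankl and F\"uredi conjectured that no $r$-uniform hypergraph with $m$ edges has a larger Lagrangian than the first $m$ sets in colex. Gruslys, Letzter and Morrison refuted this for every $r\ge4$, and confirmed it for $\binom{t-1}{r}\le m\le\binom tr-\binom{t-2}{r-2}$ and large $t$. We give short, self-contained proofs of both theorems. The counterexamples come from completing a square, and the positive result from the inequalities of Cauchy--Schwarz and Maclaurin.
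\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems can be recast as the maximisation of a polynomial over a simplex. Motzkin and Straus~\cite{MS} did this for Tur\'an's theorem, and the resulting parameter, the Lagrangian, is now a basic tool in hypergraph Tur\'an theory (see~\cite{Kee}).

Write $X^{(r)}$ for the family of $r$-subsets of $X$. An \emph{$r$-graph} is a finite family $G\subseteq\N^{(r)}$, and its \emph{Lagrangian} is
\[
\lambda(G):=\max\Big\{\sum_{e\in G}\prod_{v\in e}w(v)\;:\;w\ge0,\ \sum_v w(v)=1\Big\}.
\]
In the \emph{colex} order, $A$ precedes $B$ if $\max(A\triangle B)\in B$. The first $m$ members of $\N^{(r)}$ in this order form the $r$-graph $\col mr$.

\begin{conj}[Frankl and F\"uredi~\cite{FF}]\label{conj}
Every $r$-graph $G$ with $m$ edges satisfies $\lambda(G)\le\lambda(\col mr)$.
\end{conj}

The case $r=2$ follows from~\cite{MS}. Most later work concerns the \emph{principal range} $\binom{t-1}r\le m\le\binom tr-\binom{t-2}{r-2}$, where the conjectured maximum is the Lagrangian of the clique $[t-1]^{(r)}$. For $r=3$, Talbot~\cite{Tal} settled all but $O(t)$ values in this interval, and the gap was narrowed in~\cite{TPZZ,Tyo,LLP}. For $r\ge4$, Tyomkyn~\cite{Tyo} settled all but $O(t^{r-2})$ values, and Lei and Lu~\cite{LL} all but $O(t^{r-7/3})$. Nikiforov~\cite{Nik} and Lu~\cite{Lu} treated the case $m=\binom tr$ by analytic methods. Finally, Gruslys, Letzter and Morrison~\cite{GLM} proved two theorems: for large $t$ the conjecture holds on the whole interval, and for $r\ge4$ it fails just beyond it.

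\begin{thm}[\cite{GLM}]\label{thm:true}
For every $r\ge3$ and all sufficiently large $t$, Conjecture~\ref{conj} holds whenever $\binom{t-1}r\le m\le\binom tr-\binom{t-2}{r-2}$.
\end{thm}

\begin{thm}[\cite{GLM}]\label{thm:false}
For every $r\ge4$ there is $\alpha_r>0$ such that, for all sufficiently large $t$, Conjecture~\ref{conj} fails for each
\[
m=\binom tr-\binom{t-2}{r-2}+s\qquad\text{with}\qquad r\le s\le\alpha_r\binom{t-2}{r-2}.
\]
\end{thm}

The same authors later proved the conjecture for $r=3$ and all large $m$~\cite{GLM2}.

The purpose of this paper is to give simpler proofs of Theorems~\ref{thm:true} and~\ref{thm:false}. The arguments in~\cite{GLM} start from an $r$-graph that is extremal for its size, show that it is left-compressed, and estimate the weight of each vertex in terms of its degree. We need none of these steps. Instead we bound the whole polynomial in terms of the Euclidean norm of the weight vector, or of its distance from a uniform one. Beyond the Cauchy--Schwarz and Bonferroni inequalities, we quote only Maclaurin's inequalities and Newton's identities.

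We also recover the more general result of~\cite{GLM} on sums of squared degrees, with the same error term (Theorem~\ref{thm:squares}), and observe that $\alpha_r$ may be any constant below $1/2$ (Remark~\ref{rem:half}).

Section~\ref{sec:sketch} outlines the proofs and records what they borrow from earlier work. Section~\ref{sec:prelim} contains two elementary lemmas. Theorem~\ref{thm:true} is proved in Sections~\ref{sec:support} and~\ref{sec:true}, and Theorem~\ref{thm:false} in Section~\ref{sec:false}, which is independent of those two sections.

\section{Proof sketches}\label{sec:sketch}

It is convenient to let the weights sum to $t-1$, so that a typical weight is close to $1$.

\subsection{Bounding the support}
We first show that an optimal weighting uses at most $t$ vertices. Results of this kind are due to Talbot~\cite{Tal} for $r=3$, and to~\cite{GLM} and~\cite{LL} in general. Cauchy--Schwarz shows that the squares of the weights sum to at least $t-O(1)$; a similar bound appears in Nikiforov's work~\cite{Nik}. This forces every weight to be at most $1+O(1/t)$, and so there are at most $t+O(1)$ vertices. Tyomkyn~\cite{Tyo} obtained these two facts in the opposite order, using induction on $r$ and the Kruskal--Katona theorem. We finish by counting non-edges, as in~\cite{GLM}.

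\subsection{The principal range}
Following~\cite{GLM}, we compare an $r$-graph on $[t]$ with the colex graph and merge the two lightest vertices. Our argument is then governed by one number, the distance $\eps$ from the merged weighting to the uniform one. By Maclaurin's inequalities, this distance costs $\Omega(\eps^2t^{r-2})$. If the smallest weight is much larger than $\eps$, no choice of non-edges improves on colex. Otherwise the improvement is $o(\eps^2t^{r-2})$. In the latter case we set aside the few non-edges with three light vertices, a device also used in~\cite{Tyo,GLM}.

\subsection{The counterexamples}
The construction, and its link with sums of squared degrees, are those of~\cite{GLM}; only the analysis differs. If most of the weights are written as $\one+\delta$, the polynomial is $c+\langle g,\delta\rangle-\frac K2\|\delta\|^2$ up to a small error. Here $g$ is a multiple of a centred degree sequence, and $c,K$ are the same for the two graphs being compared. The maximum of this quadratic is $c+\|g\|^2/2K$, so the graph whose degrees have larger variance wins.

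\section{Preliminaries}\label{sec:prelim}

Throughout, $r\ge3$ is fixed, implicit constants depend only on $r$, the integer $t$ is large in terms of $r$, and
\[
n:=t-1.
\]
A \emph{weighting} is a non-zero, finitely supported function $w:\N\to[0,\infty)$, and its \emph{total} is $\sum_vw(v)$. Put $w(e):=\prod_{v\in e}w(v)$ and $w(G):=\sum_{e\in G}w(e)$. By homogeneity, the largest value of $w(G)$ over weightings of total $S$ is $S^r\lambda(G)$. A weighting that attains this value is \emph{maximal} for $G$. The \emph{link} of a vertex $v$ is $N(v):=\{e\setminus\{v\}:v\in e\in G\}$, and its degree is $d_G(v):=|N(v)|$.

We write $\sigma_j$ for the $j$th elementary symmetric polynomial, $\one$ for an all-ones vector, and $\|\cdot\|$ for the Euclidean norm. Non-negative vectors clearly satisfy $j!\,\sigma_j(x)\le\sigma_1(x)^j$. \emph{Maclaurin's inequalities}~\cite[Theorem~52]{HLP} state that, for $x\in[0,\infty)^\ell$, the quantity
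\[
\Big(\sigma_j(x)\Big/\binom\ell j\Big)^{1/j}
\]
is non-increasing in $j\in[\ell]$. In particular, $n^r\lambda([n]^{(r)})=\binom nr$.

Our first lemma is standard; compare~\cite{FR} and~\cite{Tyo}.

\begin{lem}\label{lem:link}
Suppose that $\lambda(G)\ge\lambda([n]^{(r)})$, and let $w$ be a maximal weighting of total $n$. If $w(v)>0$, then $w(N(v))\ge\binom{n-1}{r-1}$ and $w(v)\le r-1$.
\end{lem}

\begin{proof}
The partial derivative of $w(G)$ with respect to $w(v)$ is $w(N(v))$. It is the same for all $v$ of positive weight, since otherwise moving a little weight would increase $w(G)$. As $\sum_vw(v)w(N(v))=rw(G)$, the common value is $rw(G)/n\ge\binom{n-1}{r-1}$. Consequently
\[
(n-r+1)^{r-1}\le(r-1)!\,w(N(v))\le(n-w(v))^{r-1}.\qedhere
\]
\end{proof}

The second lemma gives two expansions of $\sigma_j$.

\begin{lem}\label{lem:sym}
Let $2\le j\le r$.
\begin{enumerate}
\item\label{itm:birthday} If $x$ is a vector of any length, with entries in $[0,r]$ and sum $S\in[n-r,n]$, then
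\[
j!\,\sigma_j(x)=S^j-\binom j2S^{j-2}\|x\|^2+O(n^{j-2}).
\]
\item\label{itm:taylor} If $\ell\ge r$ and $\delta\in\R^\ell$ has sum $0$ and norm at most $\ell$, then
\[
\sigma_j(\one+\delta)=\binom\ell j-\frac12\binom{\ell-2}{j-2}\|\delta\|^2+O(\ell^{j-3}\|\delta\|^3).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For~\ref{itm:birthday}, sample $j$ indices independently from the distribution $x/S$. They are distinct with probability $j!\,\sigma_j(x)/S^j$. A given pair of samples agrees with probability $\|x\|^2/S^2$, and two given pairs both agree with probability $O(n^{-2})$. Now apply the Bonferroni inequalities.

For~\ref{itm:taylor}, expand $\sigma_j(\one+\delta)=\sum_{h=0}^j\binom{\ell-h}{j-h}\sigma_h(\delta)$. Here $\sigma_1(\delta)=0$ and $\sigma_2(\delta)=-\|\delta\|^2/2$. The power sums $p_h:=\sum_v\delta_v^h$ satisfy $p_1=0$ and $|p_h|\le\|\delta\|^h$ for $h\ge2$. Newton's identities $h\sigma_h=\sum_{u=1}^h(-1)^{u-1}p_u\sigma_{h-u}$ therefore give $\sigma_h(\delta)=O(\|\delta\|^h)$. As $\|\delta\|\le\ell$, each term with $h\ge3$ is $O(\ell^{j-3}\|\delta\|^3)$.
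\end{proof}

\section{Bounding the support}\label{sec:support}

\begin{thm}\label{thm:support}
If $|G|\le\binom tr$ and $\lambda(G)\ge\lambda([t-1]^{(r)})$, then every maximal weighting of $G$ is positive on at most $t$ vertices.
\end{thm}

\begin{proof}
Let $w$ be maximal, with total $n$ and support $[T]$. Deleting the edges of weight $0$ preserves the hypotheses, so assume that $G\subseteq[T]^{(r)}$, and put $\overline G:=[T]^{(r)}\setminus G$. By Cauchy--Schwarz,
\[
\binom nr^2\le w(G)^2\le|G|\sum_{e\in G}w(e)^2\le\binom{n+1}r\frac{\|w\|^{2r}}{r!}.
\]
Thus $\|w\|^{2r}\ge n^r(1-O(1/n))$, that is, $\|w\|^2\ge n-O(1)$.

All weights are below $r$ by Lemma~\ref{lem:link}, so we may insert this bound into Lemma~\ref{lem:sym}\ref{itm:birthday}. Taking $x=w$ and $j=r$ gives $\sigma_r(w)\le\binom nr+O(n^{r-2})$, and hence
\begin{equation}\label{eq:missing}
w(\overline G)=\sigma_r(w)-w(G)=O(n^{r-2}).
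\end{equation}
Next take $j=r-1$, and let $x$ be $w$ with the entry $w(v)$ removed. Together with Lemma~\ref{lem:link}, this gives
\[
(r-1)!\binom{n-1}{r-1}\le(r-1)!\,\sigma_{r-1}(x)\le n^{r-1}-\Big((r-1)w(v)+\binom{r-1}2\Big)n^{r-2}+O(n^{r-3}).
\]
The left-hand side is $n^{r-1}-\binom r2n^{r-2}+O(n^{r-3})$. So all weights are at most some $\mu\ge1$ with $\mu=1+O(1/n)$.

By Lemma~\ref{lem:link} again, every $v\in[T]$ has
\[
d_G(v)\ge\mu^{-(r-1)}\binom{n-1}{r-1}\ge\binom n{r-1}-O(n^{r-2}).
\]
The degrees sum to at most $r\binom{n+1}r=(n+1)\binom n{r-1}$, so $T\le n+O(1)$. It follows that each vertex lies in $\binom{T-1}{r-1}-d_G(v)=O(n^{r-2})$ members of $\overline G$. Also $\sum_{v\in[T]}(\mu-w(v))=\mu T-n=O(1)$, so only $O(1)$ vertices of $[T]$ have weight below $1/2$.

Therefore $O(n^{r-2})$ members of $\overline G$ contain such a vertex. The other members have weight at least $2^{-r}$, so by~\eqref{eq:missing} there are $O(n^{r-2})$ of them too. Hence $\binom Tr\le\binom tr+O(t^{r-2})<\binom{t+1}r$, and $T\le t$.
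\end{proof}

\section{Proof of Theorem~\ref{thm:true}}\label{sec:true}

It remains to deal with $r$-graphs on $t$ vertices. Put $D:=\binom{t-2}{r-2}$.

\begin{thm}\label{thm:clique}
If $G\subseteq[t]^{(r)}$ and $|G|\le\binom tr-D$, then $\lambda(G)\le\lambda([t-1]^{(r)})$.
\end{thm}

This implies Theorem~\ref{thm:true}. Indeed, suppose that $|G|\le\binom tr-D$ and $\lambda(G)>\lambda([t-1]^{(r)})$. By Theorem~\ref{thm:support}, some $t$ vertices induce a subgraph with the same Lagrangian, contradicting Theorem~\ref{thm:clique}. Finally, $\col mr$ contains $[t-1]^{(r)}$ whenever $m\ge\binom{t-1}r$.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
By adding edges, we may assume that $\overline G:=[t]^{(r)}\setminus G$ has exactly $D$ members. Let $w$ be any weighting of $[t]$ with total $n$; we show that $w(G)\le\binom nr$. Relabel the vertices so that $w(1)\ge\dots\ge w(t)$, and put
\[
x:=(w(1),\dots,w(t-2)),\quad a:=w(t-1),\quad b:=w(t),\quad z:=(x,a+b)\in\R^n,\quad\eps:=\|z-\one\|.
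\]
Note that $b\le a\le1$. Let $F$ consist of the $D$ members of $[t]^{(r)}$ that contain $\{t-1,t\}$. The other members have total weight $\sigma_r(z)$, so
\[
w(G)=\sigma_r(z)+w(F)-w(\overline G).
\]
Since $2\sigma_2(z)=n^2-\|z\|^2=n(n-1)-\eps^2$, Maclaurin's inequalities give
\[
\sigma_r(z)\le\binom nr\Big(1-\frac{\eps^2}{n(n-1)}\Big)^{r/2}\le\binom nr-\frac{\eps^2}{r(r-1)}\binom{n-2}{r-2}.
\]
With $\eta:=t^{-1/7}$, it is therefore enough to prove that
\begin{equation}\label{eq:goal}
w(F)-w(\overline G)\le O(\eta\eps^2D).
\end{equation}

\medskip
\noindent\textbf{Case 1: $b\ge3r\eps$.}
Then $\eps\le1/9$. As $a\le1+\eps-b$, each member of $F$ has weight at most
\[
b(1+\eps-b)(1+\eps)^{r-2}\le b\exp\big((r-1)\eps-b\big)\le b\exp(-2r\eps).
\]
Every other member of $[t]^{(r)}$ has at least $r-1$ vertices in $[t-2]$, so its weight is at least $b(1-\eps)^{r-1}\ge b\exp(-2r\eps)$. Thus $F$ is a family of $D$ lightest sets, and $w(F)\le w(\overline G)$.

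\medskip
\noindent\textbf{Case 2: $b<3r\eps$.}
Then $\eps>0$ and $ab=O(\eps)$. The entries of $x$ have mean $1+\frac{1-a-b}{n-1}\le1+\frac{\min\{\eps,1\}}{n-1}$, so by Maclaurin's inequalities
\begin{equation}\label{eq:F}
w(F)=ab\,\sigma_{r-2}(x)\le abD\big(1+O(\eps/t)\big).
\end{equation}
For $e\in\overline G$, let $e'$ be $e$ without its two largest elements. Then $w(e)\ge ab\,w(e')$. Also $e'\subseteq[t-2]$, so $w(e')\ge1-r\eps$ by Bernoulli's inequality.

For most $e$ we can do better. The set
\[
U:=\{v\in[t-2]:w(v)<1-\eta\eps\}\cup\{t-1,t\}
\]
is a final segment of $[t]$, and $|U|\le\eta^{-2}+2$ by the definition of $\eps$. If $|e\cap U|\le2$, then $e'$ avoids $U$, and so $w(e')\ge1-r\eta\eps$. The number of $e$ with $|e\cap U|\ge3$ is $O(\eta^{-6}t^{r-3})=O(\eta D)$. Summing over $\overline G$, we get
\[
w(\overline G)\ge abD\big(1-O(\eta\eps)\big).
\]
Together with~\eqref{eq:F} and $ab=O(\eps)$, this proves~\eqref{eq:goal}.
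\end{proof}

\section{Counterexamples to the conjecture}\label{sec:false}

Let $r\ge4$ and $2\le i\le r-2$, and put $k:=r-i$, $\ell:=t-i$ and $I:=[t]\setminus[\ell]$. For $H\subseteq[\ell]^{(k)}$, define
\[
G_H:=\{e\in[t]^{(r)}:I\not\subseteq e\}\cup\{f\cup I:f\in H\},\qquad P_2(H):=\sum_{v\in[\ell]}d_H(v)^2.
\]

\begin{thm}\label{thm:squares}
There is a constant $C=C(r)$ with the following property. If $H,H'\subseteq[\ell]^{(k)}$ have the same size and $P_2(H')>(1+Ct^{1-i})P_2(H)$, then $\lambda(G_{H'})>\lambda(G_H)$.
\end{thm}

In particular, if $G_H$ has the largest Lagrangian for its size, then $H$ maximises $P_2$ up to a factor $1+O(t^{1-i})$. This is the form of the result in~\cite{GLM}.

\subsection{Consequences of Theorem~\ref{thm:squares}}

For Theorem~\ref{thm:false} we need only $i=2$, and the fact that sparse colex graphs are far from maximising $P_2$. That fact is from~\cite{GLM}; the appendix contains a short proof.

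\begin{prop}\label{prop:lex}
For each $k\ge2$ there is $\gamma>0$ such that the following holds for large $\ell$. If $k+2\le s\le(5k)^{-k/(k-1)}\binom\ell k$, then some $H'\subseteq[\ell]^{(k)}$ of size $s$ has $P_2(H')\ge(1+\gamma)P_2(\col sk)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Take $i=2$, so that $k=r-2$, and let $\alpha_r:=(5k)^{-k/(k-1)}$. The sets containing $\{t-1,t\}$ come last in the colex order on $[t]^{(r)}$, so $\col mr=G_H$ with $H=\col sk$. Let $H'$ be given by Proposition~\ref{prop:lex}. Then $G_{H'}$ has $m$ edges, and $\lambda(G_{H'})>\lambda(\col mr)$ by Theorem~\ref{thm:squares}.
\end{proof}

\begin{rem}\label{rem:half}
Any constant $\alpha<1/2$ can replace $\alpha_r$. To see this, let $s=p\binom\ell k$ with $\alpha_r\le p\le\alpha$, and put $B:=\binom{\ell-1}{k-1}$. The graph $\col sk$ lies between two consecutive cliques of order $(p^{1/k}+o(1))\ell$. So its degrees have variance $(f_k(p)+o(1))B^2$ on $[\ell]$, where $f_k(p):=p^2(p^{-1/k}-1)$. Let $H'$ be the complement in $[\ell]^{(k)}$ of the colex graph of density $1-p$. It has $s$ edges and degree variance $(f_k(1-p)+o(1))B^2$.

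As $P_2(\col sk)\le\ell B^2$, by compactness and Theorem~\ref{thm:squares} it suffices to check that $f_k(1-p)>f_k(p)$ for $0<p<1/2$. Writing $u=\sqrt p$ and $v=\sqrt{1-p}$, we have
\[
f_2(1-p)-f_2(p)=(v-u)(1-u)(1-v)>0.
\]
For general $k$, the ratio $f_k(p)/f_2(p)$ equals $(y^{2/k}-1)/(y-1)$ with $y=p^{-1/2}$. This is non-decreasing in $p$ because $y^{2/k}$ is concave, and the claim follows.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:squares}}

\begin{proof}
The hypothesis implies that $H\ne\emptyset$. So $G_H$ contains every member of $[t]^{(r)}$ that does not contain $\{t-1,t\}$, and at least one that does. The weighting $(1,\dots,1,\frac12,\frac12)$ then shows that $\lambda(G_H)>\lambda([n]^{(r)})$. Hence a maximal weighting $w$ of $G_H$ is positive on all of $[t]$.

When $w$ has total $n$, its entries are at most $r-1$ by Lemma~\ref{lem:link}. Rescale it to have mean $1$ on $[\ell]$. The scaling factor is $1+O(1/t)$, so all entries are now at most $r$. Let $y$ be the restriction of $w$ to $I$, and put $\beta:=\prod_{v\in I}w(v)$. Thus $0<\beta=O(1)$.

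For $\delta\in[-1,r]^\ell$ with sum $0$, let $w_\delta$ be the weighting equal to $\one+\delta$ on $[\ell]$ and to $y$ on $I$. All these weightings have the same total, and $w$ is one of them. For $J\in\{H,H'\}$,
\[
w_\delta(G_J)=\sum_{j=0}^{i-1}\sigma_j(y)\,\sigma_{r-j}(\one+\delta)+\beta\sum_{f\in J}\prod_{v\in f}(1+\delta_v).
\]
The first sum is estimated by Lemma~\ref{lem:sym}\ref{itm:taylor}. For the second, each pair of vertices lies in at most $\ell^{k-2}$ members of $J$, so
\[
\sum_{f\in J}\prod_{v\in f}(1+\delta_v)=|J|+\langle d_J,\delta\rangle+O\Big(\ell^{k-2}\sum_{u<v}|\delta_u\delta_v|\Big)=|J|+\langle d_J,\delta\rangle+O(t^{k-1}\|\delta\|^2).
\]
Let $\bar d:=k|H|/\ell$ be the common average degree of $H$ and $H'$, and put
\[
g_J:=\beta(d_J-\bar d\,\one),\qquad K:=\sum_{j=0}^{i-1}\sigma_j(y)\binom{\ell-2}{r-j-2}=\Theta(t^{r-2}),\qquad\tau:=t^{1-i}.
\]
Since $\delta$ has sum $0$ and $t^{k-1}=\tau t^{r-2}$, we obtain
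\begin{equation}\label{eq:quad}
w_\delta(G_J)=c+\langle g_J,\delta\rangle-\frac K2\|\delta\|^2\big(1+O(\|\delta\|/t+\tau)\big),
\end{equation}
where $c:=w_0(G_H)=w_0(G_{H'})$. Also
\begin{equation}\label{eq:g}
\|g_J\|^2=\beta^2\big(P_2(J)-\ell\bar d^{\,2}\big)=O(t^{2k-1}),\qquad\text{so}\qquad\|g_J\|/K=O(\tau\sqrt t).
\end{equation}

First take $J=H$ and the $\delta$ for which $w_\delta=w$. As $\|\delta\|=O(\sqrt t)$, the last factor in~\eqref{eq:quad} is at least $1/2$. Maximality gives $w(G_H)\ge c$, so $\|\delta\|\le4\|g_H\|/K=O(\tau\sqrt t)$, and that factor is in fact $1+O(\tau)$. Completing the square,
\[
w(G_H)\le c+(1+O(\tau))\frac{\|g_H\|^2}{2K}.
\]
Now take $J=H'$ and $\delta':=g_{H'}/K$. This vector has sum $0$ and norm $O(\tau\sqrt t)=o(1)$, so~\eqref{eq:quad} applies and gives
\[
w_{\delta'}(G_{H'})\ge c+(1-O(\tau))\frac{\|g_{H'}\|^2}{2K}.
\]
By~\eqref{eq:g} and $\beta>0$, the hypothesis implies that $\|g_{H'}\|^2>(1+C\tau)\|g_H\|^2$. If $C$ is large enough, it follows that $w_{\delta'}(G_{H'})>w(G_H)$. The two weightings have the same total and $w$ is maximal for $G_H$, so $\lambda(G_{H'})>\lambda(G_H)$.
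\end{proof}

\section{Conclusion}

Both theorems reflect the same fact: near a uniform weighting, the polynomial of a clique decreases quadratically, and the choice of non-edges has to compensate for this loss. At the end of the principal range it cannot. Beyond that point, the compensation available to $G_H$ is measured by the variance of the degrees of $H$. Like the proofs in~\cite{GLM}, ours require $t$ to be large. It would be interesting to know whether Theorem~\ref{thm:true} holds for every $t$.

\appendix
\section{Proof of Proposition~\ref{prop:lex}}

\begin{proof}
We follow the calculation in~\cite{GLM}. Let $H:=\col sk$, and let $H'$ consist of the first $s$ members of $[\ell]^{(k)}$ in the \emph{lex} order, in which $A$ precedes $A'$ if $\min(A\triangle A')\in A$. Let $q$ be the least integer with $s\le\binom qk$.

Suppose first that $q\le4k^2+k$. Then $s$ is bounded in terms of $k$, so for large $\ell$ every edge of $H'$ contains $[k-1]$. Any two distinct edges of $H'$ thus share $k-1$ vertices, the most possible. As $s\ge k+2$, the graph $H$ contains $\{2,\dots,k+1\}$ and $\{1,\dots,k-1,k+2\}$, which share only $k-2$. The identity $P_2(J)=\sum_{e,f\in J}|e\cap f|$ now gives $P_2(H')\ge P_2(H)+1$. This suffices, since $P_2(H)\le ks^2$ is bounded in terms of $k$.

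Now let $q>4k^2+k$, and put $\Delta:=\binom{q-1}{k-1}$ and $B:=\binom{\ell-1}{k-1}$. The degrees of $H$ are at most $\Delta$ and sum to $ks$. In $H'$, if $s\le B$ then vertex $1$ has degree $s$, and otherwise the first $\lfloor s/B\rfloor\ge s/(2B)$ vertices have degree $B$. Hence
\[
P_2(H)\le ks\Delta\qquad\text{and}\qquad P_2(H')\ge\frac s2\min\{s,B\}.
\]
We have $\Delta=\frac k{q-k}\binom{q-1}k\le\frac s{4k}$. Moreover, $\binom{q-1}k<s\le(5k)^{-k/(k-1)}\binom\ell k$ gives $q\le(5k)^{-1/(k-1)}\ell+k$. So $\Delta/B\le(q/\ell)^{k-1}\le\frac1{4k}$ for large $\ell$. Thus $\Delta\le\frac1{4k}\min\{s,B\}$, and $P_2(H')\ge2P_2(H)$.
\end{proof}

\end{document}
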